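\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\TD}{\textit{TD}}

\title{Triangulating a Polygon with Holes in\\ Optimal Time: A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of triangulating an $n$-vertex polygon with $h$ holes, or equivalently, of decomposing the plane into trapezoids along $h$ disjoint simple polygonal chains. Chan (2026) recently obtained the optimal deterministic time bound $O(n+h\log h)$. His algorithm uses planar separators to build an $\eps$-net, uses them again to cut the input into small subproblems, and solves each subproblem by the $O(n+h\log^{1+\eps}h)$-time algorithm of Bar-Yehuda and Chazelle (1994).

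We give a simpler proof of the same bound, in which all these steps are replaced by one elementary lemma on locating points in several trapezoidal decompositions at once. The lemma needs only greedy deletion of edges and a plane sweep with a balanced search tree. As in both earlier papers, linear-time triangulation of a simple polygon and Jordan sorting serve as black boxes.
\end{abstract}

\section{Introduction}

A simple polygon with $n$ vertices can be triangulated in $O(n)$ deterministic time, by a celebrated algorithm of Chazelle~\cite{Chazelle91} that Dallant and Iacono~\cite{DallantI26} have recently simplified. This paper is about polygons with $h$ holes. We work with the usual reformulation, which asks for the \emph{trapezoidal decomposition} of $h$ disjoint simple polygonal chains having $n$ vertices in all. When the chains are the boundary cycles of a polygon with holes, the decomposition yields a triangulation in linear time~\cite{FournierM84}.

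The problem is at least as hard as sorting $h$ numbers, so it requires $\Omega(n+h\log h)$ time in the algebraic decision tree model. For three decades the best upper bounds were $O(n\log^*n+h\log h)$ with randomization~\cite{ClarksonCT92,Seidel91}, and $O(n+h\log^{1+\eps}h)$ or $O((n+h\log h)\log\log h)$ without~\cite{BarYehudaC94}. Chan~\cite{Chan26} closed the gap with a deterministic $O(n+h\log h)$-time algorithm. We know of no other proof of this bound.

\paragraph{Main result.}
We give a simpler proof of Chan's theorem (Theorem~\ref{thm:main}), with the same deterministic worst-case bound for all $n$ and $h$.

\paragraph{Previous approaches.}
Bar-Yehuda and Chazelle~\cite{BarYehudaC94} use an interval tree to split the chains into $O(\log h)$ \emph{layers}. Each layer is easily made connected, and can then be decomposed by Chazelle's algorithm. The difficulty is to merge the layers. To merge $k$ decompositions, it suffices to locate one vertex of each chain in all $k$ of them, connect the chains by vertical segments from these vertices, and call Chazelle's algorithm again. This takes $O(n+hk\log n)$ time. A large $k$ makes the point locations too expensive, while a small $k$ requires too many rounds of merging.

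Chan~\cite{Chan26} starts from the same layers but does not merge them. He computes an $r$-division of each layer's decomposition, using a linear-time recursive planar separator algorithm~\cite{Goodrich95,KleinMS13}, and preprocesses it for point location. The edges on the region boundaries form an $\eps$-net. He then computes a second $r$-division, this time of the net's decomposition, and cuts the chains where they cross its region boundaries. Finally, he runs the entire Bar-Yehuda--Chazelle algorithm in each region, clips the outputs, and glues them together.

\paragraph{Our approach.}
We return to merging, and observe that the $k$ searches for one point can share almost all of their work. Suppose each search uses Kirkpatrick's hierarchy~\cite{Kirkpatrick83}, a sequence of coarser and coarser decompositions. After only $O(\log\log n)$ levels, the $k$ decompositions are small enough that we can afford to sweep them all together. Since their edges do not cross, a single search along the sweep line locates a point in all $k$ of them. Only the $O(\log\log n)$ finest levels must be searched separately. For $k=O(\log n)$, the cost per point thus drops from $O(k\log n)$ to $O(\log n+k\log\log n)$.

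Consequently, merging $\sqrt{\log h}$ decompositions is asymptotically no more expensive than merging two, and \emph{two rounds of merging} finish the job. Outside the two black boxes, the algorithm has no separators or nets, and it never cuts the input into regions or glues regions together. Nor does the hierarchy add a dependency: it takes the place of the point location structures that both earlier algorithms call, and we construct it in full.

The layers and the merging scheme are due to Bar-Yehuda and Chazelle. From Chan we take the idea of shrinking each layer by a polylogarithmic factor and processing the remainders together. Locating a point in many subdivisions is known as two-dimensional fractional cascading. For axis-parallel subdivisions, Afshani and Cheng~\cite{AfshaniC20}, building on earlier work, use the same pattern as we do: coarsen, answer one stabbing query, and refine. A related multi-colored search among disjoint segments appears in Chan and Nekrich's work on dynamic point location~\cite{ChanN18}. Our contribution is an elementary offline version with linear deterministic preprocessing, and the observation that it is all the original merging scheme needs in order to become optimal.

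\section{Preliminaries}

We work in the real RAM model, and logarithms are base 2. Chains may be open or closed. By standard symbolic perturbation~\cite[Chapter~6]{BergCKO08}, we assume that the vertices have distinct $x$-coordinates. We also assume that every chain has an edge (an isolated point can be treated as an infinitesimal edge). All constructions take place inside one fixed box that contains the input in its interior.

\paragraph{Trapezoidal decomposition.}
Let $S$ be any set of edges of the input chains. From each endpoint, draw a vertical \emph{wall} upward and downward until it meets an edge of $S$ or the box. The resulting set of trapezoids is $\TD(S)$. We identify a collection of chains with its set of edges.

A trapezoid is specified by its top edge, its bottom edge, and the two vertices whose walls bound it on the left and right; a side of the box may take any of these four roles. We say that the trapezoid \emph{depends on} $e\in S$ if $e$ is its top or bottom edge or is incident to one of its two vertices. It thus depends on at most 6 edges. We use two textbook properties~\cite[Chapter~6]{BergCKO08}:
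\begin{enumerate}
\item[(i)] $\TD(S)$ has at most $3|S|+1$ trapezoids.
\item[(ii)] If $S'\subseteq S$ includes every edge on which $\tau\in\TD(S)$ depends, then $\tau\in\TD(S')$.
\end{enumerate}
Trapezoids are half-open, of the form $\{(x,y): a\le x<b,\ f(x)\le y<g(x)\}$, so each point inside the box belongs to exactly one trapezoid of $\TD(S)$. To \emph{locate} the point is to find that trapezoid.

\paragraph{The connected case.}
Chazelle's theorem~\cite{Chazelle91} states that the trapezoidal decomposition of a simple polygon can be computed in linear deterministic time. Like the earlier papers, we apply it in the following form.

\begin{fact}\label{fact:connected}
Let $P$ be a collection of disjoint simple chains with $n$ vertices. Suppose we are given a connected plane graph of size $O(n)$ formed by $P$, the boundary of the box, and some vertical segments. Then $\TD(P)$ can be computed in $O(n)$ deterministic time.
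\end{fact}

Indeed, each bounded face of a connected plane graph becomes a simple polygon when the edges are thickened infinitesimally. Decomposing all the faces gives $\TD(P)$ with some extra vertical cuts. We erase these by uniting adjacent trapezoids that have the same top and bottom edges.

\paragraph{Jordan sorting.}
Our other black box is Bar-Yehuda and Chazelle's extension to several chains~\cite{BarYehudaC94} of the sorting algorithm of Hoffmann, Mehlhorn, Rosenstiehl, and Tarjan~\cite{HoffmannMRT86}.

\begin{fact}\label{fact:jordan}
Given $h$ disjoint simple chains with $n$ vertices and a line through no vertex, the points where the chains cross the line can be sorted along it in $O(n+h\log h)$ deterministic time.
\end{fact}

\paragraph{Interval tree.}
Given $h$ chains, consider the $2h$ $x$-coordinates of their leftmost and rightmost vertices, and place a vertical line infinitesimally to the right of the $h$-th smallest. The root of the \emph{interval tree}~\cite[Chapter~10]{BergCKO08} stores this line and the chains that cross it. At most $h/2$ chains lie entirely on each side, and the two subtrees are built from them recursively. The tree has at most $1+\log h$ levels and takes $O(n+h\log h)$ time to build.

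\section{Computing the trapezoidal decomposition of $h$ disjoint chains}

We first prove the point location lemma, then use it to merge decompositions, and finally deduce the theorem.

\begin{lemma}\label{lem:locate}
Let $P$ be a collection of disjoint simple chains with $n$ vertices, partitioned into nonempty subcollections $P_1,\ldots,P_k$. Given $\TD(P_1),\ldots,\TD(P_k)$ and $h\le n$ query points, we can locate every query point in every $\TD(P_i)$ in total deterministic time
\[ O\big(n+h\log n+hk\log(k\log n)\big). \]
\end{lemma}

\begin{proof}
Let $s\ge 2$ be a parameter. Step~1 shrinks each decomposition by a factor of $s$, Step~2 locates the points in the small decompositions, and Step~3 carries the answers back.

\begin{enumerate}
\item \emph{Coarsen.} We use Kirkpatrick's argument~\cite{Kirkpatrick83}, adapted to trapezoids:
\begin{quote}
($\ast$)\ \ Given $\TD(S)$ with $|S|=m\ge1$, in $O(m)$ time we can find a set $I\subseteq S$ of at least $m/482$ edges and compute $\TD(S\setminus I)$, with each of its trapezoids pointing to $O(1)$ trapezoids of $\TD(S)$ that cover it.
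\end{quote}
For $e\in S$, let $D_e$ be the set of trapezoids that depend on $e$, and let $N_e$ be the set of other edges on which these trapezoids depend. By (i), $\sum_e|D_e|\le 6(3m+1)\le 24m$. So at least $m/2$ edges have $|D_e|\le48$, and hence $|N_e|\le240$. Among these edges, greedily choose a maximal set $I$ such that no trapezoid depends on two of its members. Each choice rules out at most 240 other edges, so $|I|\ge m/482$.

Delete the edges $e\in I$ one at a time. By (ii), the trapezoids outside $D_e$ survive the deletion of $e$. The trapezoids that replace $D_e$ depend only on edges of $N_e$, because each edge or vertex bounding one of them already bounded a member of $D_e$. By (ii) again, they are the trapezoids of $\TD(N_e)$ that overlap members of $D_e$. We find them by brute force in $O(1)$ time and let each point to all of $D_e$. Since $N_e\cap I=\emptyset$, the sets $D_{e'}$ of the remaining edges $e'\in I$ are unaffected. Trapezoids that are never replaced point to their old copies. This proves~($\ast$).

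For each $i$, apply ($\ast$) repeatedly to $P_i$, keeping all the intermediate decompositions, until the set $R_i$ of remaining edges is at most a $1/s$ fraction of the original. This takes $O(\log s)$ rounds, whose costs decrease geometrically.

\item \emph{Sweep.} We locate the query points in all the $\TD(R_i)$ together. An empty $R_i$ needs no search and is ignored. The other decompositions have $O(n/s)$ trapezoids in total.

Sweep a vertical line from left to right. Keep the trapezoids that it meets at the leaves of a single balanced search tree, ordered upward by their \emph{top} edges. At each node, store a list of the $k$ trapezoids in its subtree with the lowest \emph{bottom} edges (all of them, if there are fewer), lowest first. Ties along the box are broken by the index $i$. Since the edges of $P$ do not cross, neither order changes as the line moves, and the tree needs updating only when a trapezoid begins or ends.\footnote{At each event coordinate, first delete the trapezoids that end there, comparing edges just to the left. Then insert those that begin there, comparing edges just to the right. Then answer the queries.} A node's list can be recomputed from its children's lists in $O(k)$ time, so an insertion or deletion, including rebalancing, takes $O(k\log n)$ time. (This is a crude form of McCreight's priority search tree~\cite{McCreight85}.)

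When the line reaches a query point $q$, the trapezoids whose tops are strictly above $q$ form a suffix of the leaves, which is a disjoint union of $O(\log n)$ subtrees. Such a trapezoid contains $q$ exactly when its bottom is not above $q$. At most $k$ trapezoids contain $q$, one for each $i$. Hence, in each of these subtrees, the trapezoids containing $q$ form a prefix of the stored list. Scanning these prefixes finds them all in $O(\log n+k)$ time.

\item \emph{Refine.} For each query point $q$ and each $i$, start from the trapezoid of $\TD(R_i)$ containing $q$ and follow the pointers of Step~1 back to $\TD(P_i)$. In each of the $O(\log s)$ rounds, we test $O(1)$ trapezoids for containment of $q$.
\end{enumerate}

Step~1 takes $O(n)$ time. Step~2 takes $O((n/s)\,k\log n+h(\log n+k))$ time, including the sorting of its events. Step~3 takes $O(hk\log s)$ time. The choice $s=2k\log n$ gives the stated bound.
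\end{proof}

The next lemma is Bar-Yehuda and Chazelle's merging step, with Lemma~\ref{lem:locate} in place of $k$ separate searches.

\begin{lemma}\label{lem:merge}
Let $P$ be a collection of $h$ disjoint simple chains with $n$ vertices, partitioned into nonempty subcollections $P_1,\ldots,P_k$. Given $\TD(P_1),\ldots,\TD(P_k)$, we can compute $\TD(P)$ in $O(n+h\log n+hk\log(k\log n))$ deterministic time.
\end{lemma}

\begin{proof}
Choose a highest vertex of each chain, and locate these $h$ points by Lemma~\ref{lem:locate}. For each chosen vertex $q$, take the $k$ trapezoids containing $q$ and select the top edge that is lowest at the $x$-coordinate of $q$. This is the first edge of $P$, or side of the box, hit by the upward ray from $q$. Join $q$ to it by a vertical segment.

Each new segment ends on the box or on a chain whose highest vertex is strictly higher than $q$. Following these segments therefore leads from every chain to the box, and we obtain a connected plane graph of size $O(n)$. To build it, sort the segments by $x$-coordinate in $O(h\log h)$ time; this gives the order of their upper endpoints along every edge. Now apply Fact~\ref{fact:connected}.
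\end{proof}

\begin{theorem}[Chan~\cite{Chan26}]\label{thm:main}
The trapezoidal decomposition of any collection $P$ of $h$ disjoint simple polygonal chains with $n$ vertices in all can be computed deterministically in $O(n+h\log h)$ time.
\end{theorem}

\begin{proof}
Let $k=\lceil\sqrt{1+\log h}\,\rceil$. Steps 1--2 prepare the layers as in~\cite{BarYehudaC94,Chan26}, and Steps 3--4 merge them.

\begin{enumerate}
\item Build the interval tree of $P$. A \emph{layer} consists of all chains stored on one level of the tree, so there are at most $k^2$ nonempty layers. At each node that stores a chain, use Fact~\ref{fact:jordan} to sort the crossings of the node's chains with the node's line.

\item For each layer, draw the lines of its nonempty nodes from the bottom of the box to the top. Within the layer, each chain crosses the line of its own node and no other, since two nodes on the same level are separated by the line of their lowest common ancestor. The chains, the lines, and the box thus form a connected plane graph whose size is linear in that of the layer. Build this graph from the sorted lists of Step~1, and obtain the layer's decomposition by Fact~\ref{fact:connected}.

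\item Split the layers into at most $k$ groups of at most $k$ layers each. Merge each group by Lemma~\ref{lem:merge}.

\item Merge the groups by Lemma~\ref{lem:merge}. The result is $\TD(P)$.
\end{enumerate}

Every chain belongs to exactly one node, one layer, and one group. Steps 1--2 therefore take $O(n+h\log h)$ time, and Steps 3--4 take
\[ O\big(n+h\log n+hk\log(k\log n)\big)\ =\ O(n+h\log n) \]
time, because $k=O(\sqrt{\log n})$. Finally, $h\log n=h\log h+h\log(n/h)\le h\log h+n$.
\end{proof}

Applying the theorem to the $h+1$ boundary cycles of a polygon with $h$ holes, followed by the linear-time conversion of Fournier and Montuno~\cite{FournierM84}, triangulates the polygon in $O(n+h\log h)$ deterministic time.

Chan~\cite{Chan26} goes on to use this theorem as a subroutine for chains with $X$ intersections, obtaining $O(n+h\log h+Xn^\eps)$ time. That extension makes further use of $r$-divisions, and we do not revisit it here. It would be interesting to know whether they can be avoided there as well.

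\end{document}
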